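\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dA}{\underline{d}_A}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The exact range of densities in the frequent universality criterion]{The exact range of weighted densities in the frequent universality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit necessary and sufficient condition on an arbitrary admissible matrix $A$ for the frequent universality criterion to imply $A$-frequent universality. This completes a theorem of Ernst and Mouze. The condition is not a growth condition: it holds for some non-decreasing weights larger than $e^k$. We also extend their conclusion to all operators with perfectly spanning unimodular eigenvectors, with the optimal range of non-decreasing weights, and we show that it fails for some ergodic operators on Hilbert space.
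\end{abstract}

\maketitle

\section{Introduction and notations}

Throughout, $\N=\{1,2,\dots\}$ and operators are linear and continuous. A \emph{weight} is a sequence $(\alpha_k)_{k\ge1}$ of non-negative numbers with infinite sum. We write
\[
\alpha(E)=\sum_{k\in E}\alpha_k,\qquad \varphi(n)=\sum_{k=1}^n\alpha_k,\qquad \beta_n=\frac{\alpha_n}{\varphi(n)}=1-\frac{\varphi(n-1)}{\varphi(n)},
\]
where $\varphi(n)=0$ for $n\le0$ and quotients are only considered for large $n$. The \emph{admissible matrix} of the weight has entries $\alpha_k/\varphi(n)$ for $k\le n$ and $0$ for $k>n$. More generally, we call a matrix $A=(a_{n,k})$ \emph{regular} if its entries are non-negative, each of its columns tends to $0$ and its row sums tend to $1$.

\begin{definition}
Let $A$ be a regular matrix. The \emph{lower $A$-density} of $E\subset\N$ is $\dA(E)=\liminf_n\sum_{k\in E}a_{n,k}$. A sequence of operators $T_n:X\to Y$ between Fr\'echet spaces is \emph{$A$-frequently universal} if there is a vector $x\in X$ such that
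\[
N(x,U)=\{n\in\N: T_nx\in U\}
\]
has positive lower $A$-density for each non-empty open $U\subset Y$. When $T_n=T^n$, we say that $T$ is \emph{$A$-frequently hypercyclic}.
\end{definition}

For an admissible matrix we thus have $\dA(E)=\liminf_n\alpha(E\cap[1,n])/\varphi(n)$. The constant weight gives frequent universality and the frequent hypercyclicity of Bayart and Grivaux \cite{BG}. The standard sufficient condition for these properties is due to Bonilla and Grosse-Erdmann \cite{BGE}.

\begin{definition}
Let $X$, $Y$ be Fr\'echet spaces with $Y$ separable. A sequence of operators $T_n:X\to Y$ satisfies the \emph{frequent universality criterion} if there are a dense set $Y_0\subset Y$ and maps $S_n:Y_0\to X$ such that, for each $y\in Y_0$:
\begin{enumerate}
\item $\sum_{1\le n<k}T_kS_{k-n}y$ and $\sum_{n\ge1}T_kS_{k+n}y$ converge unconditionally, uniformly in $k$;
\item $\sum_{n\ge1}S_ny$ converges unconditionally;
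\item $T_nS_ny\to y$.
\end{enumerate}
Condition (1) means that the finite subsums over indices $n\ge N$ tend to $0$ as $N\to\infty$, uniformly in the subsum and in $k$.
\end{definition}

Ernst and Mouze \cite{EM2} asked for which admissible matrices $A$ this criterion implies $A$-frequent universality. Improving on their paper \cite{EM1}, they proved that it does for the matrices $\widetilde D_s$ given by $\alpha_k=e^{k/\log^{(s)}k}$, where $\log^{(s)}$ is the $s$-fold iterated logarithm. They observed that the proof extends to $e^{k/h(\log k)}$ for smooth functions $h$ increasing slowly to infinity. They also showed that no operator is $A$-frequently hypercyclic for $\alpha_k=e^k$. Charpentier, Ernst, Mestiri and Mouze \cite{CEMM} later found a single vector which works for the whole scale $(\widetilde D_s)$. The growth $e^k$ has since been regarded as the limit of the theory; see the comment after Question~15 in \cite{ECMM}. On the abstract side, B\`es, Menet, Peris and Puig \cite{BMPP} reduced questions of this type to the existence of a suitably separated sequence of large sets. This leaves the problem of deciding which weights admit such a sequence.

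We answer the question for all admissible matrices, without any assumption of monotonicity or smoothness. For $L\in\N$ and $C\ge2$, put
\[
G(L,C)=\{k\in\N:\ \varphi(k+L)\le C\varphi(k-L)\}.
\]
Our main result, Theorem \ref{main}, states that \emph{the frequent universality criterion implies $A$-frequent universality if and only if}
\begin{equation}\label{H}\tag{H}
\text{there is $C\ge2$ such that }\ \dA\big(G(L,C)\big)>0\ \text{ for every }L\in\N.
\end{equation}
When \eqref{H} fails, there is no $A$-frequently hypercyclic operator on any non-zero Banach space. Condition \eqref{H} holds whenever $\beta_n\to0$, which covers all the weights in the positive results of \cite{EM1,EM2}. It also holds, for each $c>0$, for some non-decreasing weight with $\alpha_k\ge e^{ck}$. A strictly weaker one-sided version of \eqref{H} characterizes the existence of $A$-frequently hypercyclic operators on Fr\'echet spaces (Theorem \ref{frechet}). For general regular matrices, no Borel condition can play the role of \eqref{H} (Proposition \ref{nonborel}).

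We then weaken the hypothesis on the operator. An operator $T$ on a separable complex Fr\'echet space has \emph{perfectly spanning unimodular eigenvectors} if, for every countable subset $D$ of the unit circle $\T$, the spaces $\ker(T-\lambda)$, $\lambda\in\T\setminus D$, span a dense subspace. Such operators are frequently hypercyclic, by Grivaux \cite{Gr} on Banach spaces and by Bayart and Matheron \cite{BM} in general. They need not be topologically mixing (see \cite{BM,EG}), so they need not satisfy the frequent hypercyclicity criterion. We prove that, \emph{for a non-decreasing weight, all these operators are $A$-frequently hypercyclic if and only if $\beta_n\to0$} (Theorem \ref{eigiff}). An ergodic measure with full support, on the other hand, does not suffice as soon as $n\beta_n\to\infty$, even on Hilbert space (Theorem \ref{ergodic}).

Section \ref{s2} contains the combinatorial construction and the characterization by \eqref{H}. Section \ref{s3} deals with visits in short intervals and with unimodular eigenvectors. The ergodic counterexample is built in Section \ref{s4}.

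\section{Construction of separated sets}\label{s2}

Let $(N_p)$ be an increasing sequence of positive integers. We say that sets $E_p\subset\N$, $p\ge1$, are \emph{$(N_p)$-separated} if they are pairwise disjoint, $E_p\subset[N_p,\infty)$, and
\[
|n-m|\ge\max(N_p,N_q)\qquad(n\in E_p,\ m\in E_q,\ n\ne m).
\]
The criterion enters only through the next lemma. Its argument is the one of \cite{BGE} and \cite{BMPP}, which we recall for completeness.

\begin{lemma}\label{fuc}
Let $(T_n)$ satisfy the frequent universality criterion. There is an increasing sequence $(N_p)$ with the following property. For all $(N_p)$-separated sets $E_p$, there is $x\in X$ such that, for each non-empty open $U\subset Y$, the set $N(x,U)$ contains some $E_p$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ denote $F$-norms defining the topologies of $X$ and $Y$. Take a dense sequence $(y_p)$ in $Y_0$ in which each term occurs infinitely often. Choose $(N_p)$ increasing so fast that, for $l\le p$ and finite $F\subset\N$,
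\begin{align*}
\Big\|\sum_{n\in F}S_ny_l\Big\|&\le2^{-p}&&\text{if }F\subset[N_p,\infty),\\
\Big\|\sum_{n\in F}T_kS_ny_l\Big\|&\le2^{-p}&&\text{if }|n-k|\ge N_p\text{ for all }n\in F,\\
\|T_kS_ky_l-y_l\|&\le2^{-p}&&\text{if }k\ge N_p.
\end{align*}
The series $x=\sum_q\sum_{n\in E_q}S_ny_q$ converges. For $k\in E_p$,
\[
\|T_kx-y_p\|\le2^{-p}+\sum_q\Big\|\sum_{n\in E_q\setminus\{k\}}T_kS_ny_q\Big\|\le2^{-p}+\sum_q2^{-\max(p,q)}=(p+2)2^{-p}.
\]
Each non-empty open set contains, for some $p$, the closed ball of this radius about $y_p$.
\end{proof}

We shall select the sets $E_p$ on the scale of $\log\varphi$. On that scale, \eqref{H} says that arbitrarily long gaps can be opened at a bounded cost, but only at prescribed places. The following lemma keeps the places used for different values of $p$ apart. A subset of $\N$ is \emph{syndetic} if it is infinite and has bounded gaps.

\begin{lemma}\label{select}
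Let $R_1,R_2,\dots$ be syndetic sets. There are pairwise disjoint syndetic sets $I_p\subset R_p$ whose union does not contain two consecutive integers.
\end{lemma}

\begin{proof}
Choose positive integers $r_p$ such that any $r_p$ consecutive positive integers include a point of $R_p$, and such that $6r_p$ divides $r_{p+1}$. Call the intervals $[3r_pm,3r_p(m+1))$, $m\ge1$, \emph{blocks of level $p$}. In the middle third of each block $Q$ of level $p$, mark a point $c_Q\in R_p$.

Two blocks are either disjoint or nested. Each block lies in only finitely many others, since blocks of level $q$ lie in $[3r_q,\infty)$. We may therefore make the following definition, by induction on the number of blocks containing $Q$. The block $Q$ is \emph{active} if it does not contain the mark of any active block $Q'\supsetneq Q$. Let $I_p$ be the set of marks of the active blocks of level $p$.

If $Q\ne Q'$ are active, of levels $p\le q$, then $c_{Q'}\notin Q$. Hence
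\begin{equation}\label{marks}
|c_Q-c_{Q'}|>r_p\ge1.
\end{equation}
It remains to see that $I_p$ is syndetic. Suppose that two consecutive blocks of level $p$ are inactive. Each of them contains the mark of an active block of level at least $p+1$. These two marks are distinct and at distance less than $6r_p\le r_{p+1}$, which contradicts \eqref{marks}.
\end{proof}

\begin{proposition}\label{sets}
Let $A$ be admissible, let $C\ge2$ and let $(L_p)$ be positive integers. Let $G_p\subset\N$ satisfy $\dA(G_p)>0$ and $\varphi(k)\le C\varphi(k-1)$ for all $k\in G_p$. Then there are pairwise disjoint sets $E_p\subset G_p$ with $\dA(E_p)>0$ such that, whenever $n\in E_p$, $m\in E_q$ and $n<m$,
\begin{equation}\label{alt}
\text{either}\quad\varphi(m)>C\varphi(n),\qquad\text{or}\quad p=q\ \text{ and }\ m-n\ge L_p.
\end{equation}
\end{proposition}

\begin{proof}
For $i\in\N$ let $J_i=\{k: C^i\le\varphi(k)<C^{i+1}\}$. This is a finite, possibly empty, interval. We first show that for each $p$ there is $\eta_p>0$ such that
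\[
R_p=\{i\in\N:\ \alpha(G_p\cap J_i)\ge\eta_pC^i\}
\]
is syndetic. Take $0<\delta<\dA(G_p)$ and $r\in\N$ with $C^{1-r}\le\delta/2$. Let $j$ be large, and let $m$ be the least integer with $\varphi(m)\ge C^j$. Then $\alpha(G_p\cap[1,m])\ge\delta C^j$. Every $k\in G_p\cap[1,m]$ satisfies $\varphi(k)\le C\varphi(m-1)<C^{j+1}$. The integers $k$ with $\varphi(k)<C^{j-r+1}$ have total weight at most $\delta C^j/2$. Consequently
\[
\sum_{j-r<i\le j}\alpha(G_p\cap J_i)\ge\frac\delta2C^j,
\]
and $\eta_p=\delta/(2r)$ is suitable.

Let $I_p\subset R_p$ be given by Lemma \ref{select}. For $i\in I_p$, split $G_p\cap J_i$ into residue classes modulo $L_p$, and let $E_{p,i}$ be a part of largest weight. Then $\alpha(E_{p,i})\ge\eta_pC^i/L_p$. Put $E_p=\bigcup_{i\in I_p}E_{p,i}$. These sets are pairwise disjoint.

Let $n\in E_{p,i}$ and $m\in E_{q,i'}$ with $n<m$. If $i=i'$, then $p=q$ and $L_p$ divides $m-n$. Otherwise $i'\ge i+2$, and $\varphi(m)\ge C^{i+2}>C\varphi(n)$. This proves \eqref{alt}.

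Finally, let $g$ bound the gaps of $I_p$. If $n\in J_j$ is large, there is $i\in I_p$ with $j-g\le i<j$. Then $E_{p,i}\subset[1,n]$ and $\varphi(n)<C^{j+1}$, so that $\dA(E_p)\ge\eta_pC^{-g-1}/L_p>0$.
\end{proof}

For the converse we also introduce the sets $G^+(L,C)=\{k\in\N:\varphi(k+L)\le C\varphi(k-1)\}$, which contain $G(L,C)$, and the condition
\begin{equation}\label{Hp}\tag{H$^+$}
\text{there is $C\ge2$ such that }\ \dA\big(G^+(L,C)\big)>0\ \text{ for every }L\in\N.
\end{equation}
The next lemma is a quantitative form of the gap arguments in \cite{BMPP,EM2}.

\begin{lemma}\label{nec}
Let $A$ be admissible and let $T$ be an $A$-frequently hypercyclic operator on a Fr\'echet space $X\ne\{0\}$. Then \eqref{Hp} holds. If $X$ is a Banach space, then \eqref{H} holds.
\end{lemma}

\begin{proof}
Let $x$ be an $A$-frequently hypercyclic vector. Take disjoint non-empty open sets $U$, $W$ with $0\in W$, and take $0<\delta\le1/2$ with $\delta<\dA(N(x,U))$. The set $V_L=\bigcap_{i=0}^LT^{-i}(W)$ is open and non-empty. If $k\in N(x,V_L)$, then $N(x,U)$ misses $[k,k+L]$. For large such $k$ we get
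\[
\delta\varphi(k+L)\le\alpha\big(N(x,U)\cap[1,k+L]\big)\le\varphi(k-1).
\]
Thus $G^+(L,1/\delta)$ contains all but finitely many points of $N(x,V_L)$, and \eqref{Hp} follows.

If $X$ is a Banach space, let $U$ be its open unit ball and choose $\delta$ as before. Put $K=\max(1,\|T\|)$ and $V_L=\{z:\|T^Lz\|>K^{2L}\}$. This open set is non-empty because $T^L\neq0$. If $k\in N(x,V_L)$ and $k>L$, then $\|T^{k+i}x\|>1$ for $|i|\le L$. So $N(x,U)$ misses $[k-L,k+L]$, and the same computation gives $\delta\varphi(k+L)\le\varphi(k-L)$ for large $k\in N(x,V_L)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every admissible matrix $A$, the following assertions are equivalent.
\begin{enumerate}[\rm(i)]
\item Every sequence of operators satisfying the frequent universality criterion is $A$-frequently universal.
\item There is an $A$-frequently hypercyclic operator on some non-zero Banach space.
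\item Condition \eqref{H} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The powers of twice the backward shift on $\ell^2$ satisfy the criterion, so (i) implies (ii). By Lemma \ref{nec}, (ii) implies (iii).

Assume \eqref{H}, with constant $C$. Let $(T_n)$ satisfy the criterion and let $(N_p)$ be given by Lemma \ref{fuc}. Apply Proposition \ref{sets} with $L_p=N_p$ and $G_p=G(N_p,C)\cap[N_p,\infty)$. Let $n\in E_p$ and $m\in E_q$ with $n<m$, and suppose that $m-n<\max(N_p,N_q)$. The second alternative in \eqref{alt} is then false. If $m-n<N_p$, we have $\varphi(m)\le\varphi(n+N_p)\le C\varphi(n)$. If $m-n<N_q$, we have $\varphi(m)\le C\varphi(m-N_q)\le C\varphi(n)$. So the first alternative is false too, a contradiction. Hence the sets $E_p$ are $(N_p)$-separated, and Lemma \ref{fuc} gives (i).
\end{proof}

\begin{theorem}\label{frechet}
Let $A$ be admissible. There is an $A$-frequently hypercyclic operator on some non-zero Fr\'echet space if and only if \eqref{Hp} holds.
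\end{theorem}

\begin{proof}
Necessity is part of Lemma \ref{nec}. Assume \eqref{Hp}. Let $(w_p)$ enumerate the non-empty finite words over a countable dense set of scalars, and let $L_p$ be the length of $w_p$. Apply Proposition \ref{sets} with $G_p=G^+(L_p,C)$. By \eqref{alt}, the intervals $[n,n+L_p)$, for $n\in E_p$ and $p\ge1$, are pairwise disjoint. Define a sequence $x=(x(k))_{k\ge0}$ by writing $w_p$ on each of these intervals and $0$ elsewhere. Then $x$ is $A$-frequently hypercyclic for the backward shift on the space of all scalar sequences, with the product topology.
\end{proof}

\begin{corollary}
If $\beta_n\to0$, the frequent universality criterion implies $A$-frequent universality. If $\liminf\beta_n>0$, no operator on a non-zero Fr\'echet space is $A$-frequently hypercyclic.
\end{corollary}

\begin{proof}
We have $\varphi(m)/\varphi(n)=\prod_{m<k\le n}(1-\beta_k)$ for large $m<n$. In the first case every set $G(L,2)$ is cofinite. In the second case, for each $C$, the set $G^+(L,C)$ is finite when $L$ is large.
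\end{proof}

This corollary contains both the positive result and the non-existence result of \cite{EM2}. The next examples show what happens when $(\beta_n)$ oscillates. In both of them, $v(j)$ is the exponent of $2$ in $j$, and $\N$ is cut into consecutive intervals $Q_1,Q_2,\dots$ with $\#Q_j=1+v(j)$. Note that $\max Q_j=j+v(j!)\le2j$.

\begin{example}
\emph{Non-decreasing weights of any exponential growth can satisfy \eqref{H}.} Let $M\ge2$ and put $\alpha_k=M^j$ for $k\in Q_j$. Then $\alpha_k\ge M^{k/2}$ for all $k$. Fix $L$ and let $G=G(L,3)$. If $(k-2L,k+L]\cap\mathbb Z\subset Q_j$, then
\[
\varphi(k+L)=\varphi(k-L)+2LM^j\le3\varphi(k-L).
\]
So each $Q_j$ has fewer than $3L$ points outside $G$. In particular, $Q_i$ meets $G$ whenever $8^L$ divides $i$. For $n\in Q_j$ with $j>8^L$, it follows that
\[
\alpha([1,n]\setminus G)\le6LM^j\qquad\text{and}\qquad\alpha([1,n]\cap G)\ge M^{j-8^L}.
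\]
Thus $\dA(G)>0$.

Faster than exponential growth is impossible, even under \eqref{Hp}. Indeed, let $0<\delta<\dA(G^+(1,C))$. If $n$ is large and $\varphi(n)>C\varphi(n-1)$, then $n\notin G^+(1,C)$, and hence $\delta\varphi(n)\le\varphi(n-1)$.
\end{example}

\begin{example}
\emph{Condition \eqref{Hp} does not imply \eqref{H}.} Define the weight by $\varphi=2^j$ on $Q_j$. It is carried by the points $t_j=\min Q_j$. If $2^L$ divides $j$, then $t_j\in G^+(L,2)$. This gives \eqref{Hp}.

Given $C$, choose $m=2^s$ with $2^m>C$, and let $L=m(s+1)$. For $j>m$, one of the intervals $[j-m,j)$ and $[j,j+m)$ contains no multiple of $2m$. Hence $t_j-t_{j-m}\le L$ or $t_{j+m}-t_j\le L$. In both cases $t_j\notin G(L,C)$, so $\dA(G(L,C))=0$. A difference between Banach and Fr\'echet spaces was observed in \cite{BMPP} for a specially constructed family of sets. We see that it already occurs for weighted densities.
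\end{example}

Condition \eqref{H} defines a Borel set of weights. We close this section by showing that no such description exists for general regular matrices. We use the classical fact that the trees on $\N$ with an infinite branch do not form a Borel subset of the space of all trees on $\N$ \cite[27.1]{Ke}.

\begin{proposition}\label{nonborel}
The set of regular matrices for which assertion {\rm(i)} of Theorem \ref{main} holds is not Borel in $[0,\infty)^{\N\times\N}$.
\end{proposition}

\begin{proof}
Let $s_1,s_2,\dots$ list, without repetition, the finite sequences of positive integers. Given a tree $\tau$, call $i$ and $j$ \emph{compatible} if $i\ne j$, both $s_i$ and $s_j$ lie in $\tau$, and one of them extends the other. Then $\tau$ has an infinite branch exactly when there are infinitely many pairwise compatible indices.

Fix perfect squares $t(n,i,j)=t(n,j,i)\in\N$, for $1\le i,j\le n$, which are distinct apart from this symmetry. Put
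\[
D_{n,i}=\{t(n,i,j):\ j\le n,\ j\text{ is not compatible with }i\}\qquad(i\le n).
\]
These sets are non-empty, and $D_{n,i}\cap D_{n,j}=\emptyset$ if and only if $i$ and $j$ are compatible. For $n=1,2,\dots$ in turn, list all tuples $(d_1,\dots,d_n)\in\prod_{i\le n}D_{n,i}$ in lexicographic order, and attach to each the row $\sum_{i\le n}2^{-i}\one_{\{d_i\}}$. These rows form a regular matrix $A=A(\tau)$ which depends continuously on $\tau$. Minimizing over each $d_i$ separately gives
\begin{equation}\label{treedens}
\dA(E)=\liminf_n\sum_{i\le n,\ D_{n,i}\subset E}2^{-i}.
\end{equation}
It suffices to prove that (i) holds for $A(\tau)$ if and only if $\tau$ has an infinite branch.

Suppose that $i_1,i_2,\dots$ are pairwise compatible. For any increasing $(N_p)$, the sets $E_p=[N_p^2,\infty)\cap\bigcup_{n\ge i_p}D_{n,i_p}$ are disjoint and consist of squares, so they are $(N_p)$-separated. Since $\dA(E_p)\ge2^{-i_p}$, Lemma \ref{fuc} gives (i).

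Conversely, assume (i). Return sets to disjoint open subsets of $\ell^2$ provide pairwise disjoint sets $E_p$ with $\dA(E_p)>2^{-m_p}$ for some integers $m_p$. By \eqref{treedens}, for each $p$ and all large $n$ there is $i(n,p)\le m_p$ with $D_{n,i(n,p)}\subset E_p$. Along a diagonal subsequence of $n$, each $i(n,p)$ is eventually equal to some $i_p$. The indices $i_p$ are pairwise compatible because the $E_p$ are disjoint.
\end{proof}

\section{Further results}\label{s3}

We now turn to operators with perfectly spanning unimodular eigenvectors. On complex spaces, this class contains all operators satisfying the frequent hypercyclicity criterion, that is, the criterion with $T_n=T^n$ and $S_n=S^n$, where $S:Y_0\to Y_0$ and $TSy=y$. Indeed, for $y\in Y_0$ the classical eigenvector field
\[
\lambda\mapsto\sum_{n\ge0}\lambda^{-n}T^ny+\sum_{n\ge1}\lambda^nS^ny\in\ker(T-\lambda)
\]
is continuous on $\T$ and has mean value $y$.

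It is convenient to count visits in short intervals. Let $h:\N\to\N$ tend to infinity. An \emph{$h$-window} is an interval of integers $I=[n,n+\ell)$ with $n\in\N$ and $\ell\ge h(n)$. A set $E$ is \emph{$h$-dense} if there is $\delta>0$ such that $\#(E\cap I)\ge\delta\,\#I$ for every $h$-window $I$ with $\min I$ large enough. For each $L$, only finitely many $h$-windows have length less than $L$. We fix $\nu(L)\in\N$ such that they all lie in $[1,\nu(L)]$.

Following Lorentz \cite{Lo}, a regular matrix is \emph{strongly regular} if $\sum_k|a_{n,k+1}-a_{n,k}|\to0$. For an eventually non-decreasing weight, this sum equals $2\beta_n+o(1)$. In particular the matrices $\widetilde D_s$ are strongly regular.

\begin{lemma}\label{strong}
For each countable family of strongly regular matrices, there is a function $h\to\infty$ such that every $h$-dense set has positive lower density for each matrix of the family.
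\end{lemma}

\begin{proof}
Given countably many functions tending to infinity, there is a function tending to infinity which is eventually below each of them. So it is enough to treat one matrix $A$.

Let $\eps_n=\sum_k|a_{n,k+1}-a_{n,k}|$. Choose positive integers $\ell_n\to\infty$ with $\ell_n\eps_n\to0$, and $K_n\ge n$ with $\sum_{k>K_n}a_{n,k}\le1/n$. The function $h(m)=\min\{\ell_n:K_n\ge m\}$ tends to infinity. Suppose that $\#(E\cap I)\ge\delta\,\#I$ for all $h$-windows $I\subset[m_0,\infty)$. Cut $[m_0,\infty)$ into consecutive intervals of length $\ell_n$. Those which start in $[m_0,K_n]$ are $h$-windows, and each of them satisfies
\[
\sum_{k\in I}a_{n,k}(\one_E(k)-\delta)\ge-\ell_n\Big(\max_{k\in I}a_{n,k}-\min_{k\in I}a_{n,k}\Big).
\]
Therefore $\sum_ka_{n,k}(\one_E(k)-\delta)\ge-\ell_n\eps_n-\sum_{k<m_0}a_{n,k}-1/n$, and $\dA(E)\ge\delta$.
\end{proof}

The next lemma is the main step. Perturbing by differences of nearby eigenvectors is an idea from \cite{Gr}, also used in \cite{BM}. What we add is an average over many eigenvalues, which makes the length $L$ independent of the delay $N$.

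\begin{lemma}\label{key}
Let $T$ be an operator with perfectly spanning unimodular eigenvectors on $X$, and let $Z$ be the linear span of these eigenvectors. Let $x\in Z$, let $V\subset X$ be open and non-empty, let $\|\cdot\|$ be a continuous seminorm, and let $\eps>0$. There is $L\in\N$ such that, for every $N\in\N$, some $u\in Z$ satisfies:
\begin{enumerate}[\rm(a)]
\item $\|T^ku\|\le\eps$ for $0\le k\le N$;
\item $\sum_{k\in I}\|T^ku\|\le\eps\,\#I$ for each finite interval $I\subset\N$ with $\#I\ge L$;
\item $N(x+u,V)$ is syndetic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E=\{(e,\lambda)\in X\times\T:Te=\lambda e\}$. In a countable base of $\mathcal E$, consider the members whose projection to $\T$ is countable, and let $D$ be the union of these projections. Then $D$ is countable, and
\begin{equation}\label{cond}
\text{if $(e,\lambda)\in\mathcal E$ and $\lambda\notin D$, each neighbourhood of $(e,\lambda)$ in $\mathcal E$ has uncountable projection.}
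\end{equation}
By hypothesis, there are $(e_i,\lambda_i)\in\mathcal E$, $1\le i\le d$, with $\lambda_i\notin D$ and $x+\sum_ie_i\in V$. After enlarging the seminorm and decreasing $\eps$, we may assume that $V$ contains every $z$ with $\|z-x-\sum_ie_i\|\le\eps$. Fix an integer $R\ge2$ with $\sqrt{2/R}\,\sum_i\|e_i\|\le\eps/2$.

Write $x=\sum_jf_j$, a finite sum with $(f_j,\mu_j)\in\mathcal E$, and let $\Gamma$ be the group generated by the $\mu_j$. Call a finite family $(\zeta_l)$ in $\T$ \emph{free} if $\prod_l\zeta_l^{b_l}\in\Gamma$, with $b_l\in\mathbb Z$, forces all $b_l$ to vanish. A free family remains free when we add to it any point outside some countable set. By \eqref{cond}, we can therefore choose successively pairs $(e_{i,r},\lambda_{i,r})\in\mathcal E$, for $i\le d$ and $r\le R$, such that the $\lambda_{i,r}$ lie outside $D$ and form a free family, and such that, for some $\Delta>0$,
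\begin{equation}\label{close}
\|e_{i,r}-e_i\|<\frac{\eps}{2d},\qquad|\lambda_{i,r}-\lambda_{i,s}|>\Delta\quad(r\ne s).
\end{equation}
We fix $L\ge2R/\Delta$.

Now let $N$ be given. Using \eqref{cond} again, choose $(e'_{i,r},\lambda'_{i,r})\in\mathcal E$ so that the family of all the $\lambda_{i,r}$ and $\lambda'_{i,r}$ is free. Take these pairs so close to $(e_{i,r},\lambda_{i,r})$ that they also satisfy \eqref{close} and that $\|T^k(e_{i,r}-e'_{i,r})\|\le\eps/d$ for $0\le k\le N$. Put
\[
v=\frac1R\sum_{i,r}e_{i,r},\qquad v'=\frac1R\sum_{i,r}e'_{i,r},\qquad u=\frac{v-v'}2.
\]
Property (a) is immediate.

For (b), let $m_i(k)=\frac1R\sum_r\lambda_{i,r}^k$. By \eqref{close}, $\|T^kv\|\le\eps/2+\sum_i|m_i(k)|\,\|e_i\|$. Expanding the square and summing geometric progressions, we obtain for $\#I\ge L$
\[
\frac1{\#I}\sum_{k\in I}|m_i(k)|^2\le\frac1R+\frac2{\Delta\,\#I}\le\frac2R.
\]
By the Cauchy--Schwarz inequality, the mean of $\|T^kv\|$ over $I$ is at most $\eps$. The same holds for $v'$, hence for $u$.

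For (c), consider the point $g=((\mu_j),(\lambda_{i,r}),(\lambda'_{i,r}))$ of a finite-dimensional torus, and the closed subgroup $K$ which it generates. We have $T^k(x+u)=\Phi(g^k)$, where
\[
\Phi(a,b,b')=\sum_ja_jf_j+\frac1{2R}\sum_{i,r}\big(b_{i,r}e_{i,r}-b'_{i,r}e'_{i,r}\big).
\]
By freeness, a character of the torus which is trivial on $K$ depends only on the coordinates $a_j$. Hence $K$ contains the point with all $a_j=1$, $b_{i,r}=1$ and $b'_{i,r}=-1$. Its image under $\Phi$ is $x+(v+v')/2$, which lies in $V$. Thus $K\cap\Phi^{-1}(V)$ is a non-empty open subset of $K$. The rotation by $g$ is minimal on $K$, so the set of $k\in\N$ with $\Phi(g^k)\in V$ is syndetic.
\end{proof}

\begin{theorem}\label{windows}
Suppose that $T_n=T^n$, where $T$ has perfectly spanning unimodular eigenvectors, or that $(T_n)$ satisfies the frequent universality criterion. For every function $h\to\infty$, there is a vector $x$ such that $N(x,U)$ is $h$-dense for each non-empty open set $U$. Consequently, for each countable family of strongly regular matrices, there is a vector which is $A$-frequently universal for every $A$ in the family.
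\end{theorem}

\begin{proof}
The last assertion follows from the first and Lemma \ref{strong}.

We begin with the eigenvector case. Let $(\|\cdot\|_p)$ be an increasing sequence of seminorms defining the topology. Let $(y_p)$ be a dense sequence in which each term occurs infinitely often, and put $V_p=\{z:\|z-y_p\|_p<1/p\}$. Starting from $x_0=0$, we construct vectors $x_q=x_{q-1}+u_q\in Z$ and integers $g_q$ such that any $g_q$ consecutive positive integers include a point of $N(x_q,V_q)$.

At step $q$, choose $0<\eps_q\le2^{-q}$ with $\eps_q\le2^{-q}/(4pg_p)$ for all $p<q$. Apply Lemma \ref{key} to $x_{q-1}$, $V_q$, $\|\cdot\|_q$ and $\eps_q$. This gives $L$, and we let $u_q$ be the vector obtained for $N=\nu(L)$. Property (c) provides $g_q$. Using (a) for windows of length less than $L$ and (b) for the others, we get
\[
\sum_{k\in I}\|T^ku_q\|_q\le\eps_q\,\#I\qquad\text{for every $h$-window }I.
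\]
Since $\|u_q\|_q\le2^{-q}$, the series $x=\sum_qu_q$ converges.

Fix $p$ and an $h$-window $I$ with $\#I\ge g_p$. The mean of $\|T^k(x-x_p)\|_p$ over $I$ is at most $1/(4pg_p)$. So this quantity exceeds $1/p$ for at most $\#I/(4g_p)$ values of $k\in I$. On the other hand, $T^kx_p\in V_p$ for at least $\#I/(2g_p)$ values of $k\in I$. Hence $\{k:\|T^kx-y_p\|_p<2/p\}$ is $h$-dense. Every non-empty open set contains one of the sets $\{z:\|z-y_p\|_p<2/p\}$, so this case is proved.

Suppose now that $(T_n)$ satisfies the criterion, and let $(N_p)$ be given by Lemma \ref{fuc}. Choose integers $b_p\ge N_p$ with $\sum_{q>p}N_q/b_q\le1/(16b_p)$ for all $p$. Put
\[
E'_q=\{n\in b_q\N:n>\nu(b_q)+N_q\},\qquad O_q=\{k\in\N:\operatorname{dist}(k,E'_q)<N_q\},\qquad E_p=E'_p\setminus\bigcup_{q>p}O_q.
\]
The sets $E_p$ are $(N_p)$-separated. The set $O_q$ misses the $h$-windows of length less than $b_q$, and it fills a proportion at most $4N_q/b_q$ of any other $h$-window. So $E_p$ fills a proportion at least $1/(2b_p)-1/(4b_p)$ of every $h$-window which starts far enough. Lemma \ref{fuc} concludes the proof.
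\end{proof}

The second case contains the common vector for the scale $(\widetilde D_s)$ found in \cite{CEMM}. We now show that, in the first case, one cannot go on to all weights satisfying \eqref{H}. The example is modelled on the rigid operators of \cite{EG}.

\begin{proposition}\label{rigid}
Let $(\alpha_k)$ be a non-decreasing weight with $\limsup\beta_n>0$. There is a Hilbert space operator with perfectly spanning unimodular eigenvectors which is not $A$-frequently hypercyclic.
\end{proposition}

\begin{proof}
Fix $0<b<\limsup\beta_n$. Let $(m_j)$ be a sequence in $\N$ taking every value infinitely often. Choose integers $k_j\to\infty$ with $\beta_{k_j}\ge b$ such that $d_j=k_j-m_j$ is positive and $d_{j+1}\ge2^{j+2}d_j$. Since the weight is non-decreasing,
\begin{equation}\label{jump}
\varphi(k_j+L)\ge(1+bL)\varphi(k_j)\qquad(j,L\ge1).
\end{equation}

Consider the closed arcs of length $2\pi2^{-j}/d_j$ centred at the $d_j$-th roots of unity. They are disjoint, and each of them contains at least two of the arcs associated with $j+1$. Keeping two arcs inside each retained arc, we obtain a Cantor set $K\subset\T$ on which $|\lambda^{d_j}-1|\le\pi2^{-j}$ for all $j$.

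Let $H$ be the separable Hilbert space of complex sequences $c=(c(n))_{n\ge0}$ with
\[
\|c\|^2=\sum_{n\ge0}4^{-n}\Big(|c(n)|^2+\sum_{j\ge1}|c(k_j+n)-c(m_j+n)|^2\Big)<\infty.
\]
The backward shift has norm at most $2$ on $H$. For $\lambda\in K$, the sequence $e_\lambda=(\lambda^n)_{n\ge0}$ is an eigenvector in $H$, and it depends continuously on $\lambda$ by dominated convergence. Let $T$ be the restriction of the shift to the closed span $X$ of these vectors. Its unimodular eigenvectors are perfectly spanning, because $K\setminus D$ is dense in $K$ for each countable $D$.

Let $x$ be a hypercyclic vector for $T$, and consider the non-empty open set $U=\{c\in X:|c(0)|>1\}$. Fix $L$. Since the orbit of $x$ comes arbitrarily close to $0$, there is $m\in\N$ with $|x(m+n)|<1/2$ for $0\le n\le L$. For each $n$ we have $x(k_j+n)-x(m_j+n)\to0$. Hence $N(x,U)$ misses $[k_j,k_j+L]$ for all large $j$ with $m_j=m$. By \eqref{jump}, $\dA(N(x,U))\le1/(1+bL)$. As $L$ is arbitrary, this density is $0$.
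\end{proof}

Theorem \ref{windows} and Proposition \ref{rigid} together give our second characterization.

\begin{theorem}\label{eigiff}
Let $A$ be the admissible matrix of a non-decreasing weight. Every operator with perfectly spanning unimodular eigenvectors on a separable complex Fr\'echet space is $A$-frequently hypercyclic if and only if $\alpha_n/\sum_{k\le n}\alpha_k\to0$.
\end{theorem}

\begin{remark}\label{gauss}
On a separable complex Banach space of cotype $2$, an operator admitting an ergodic invariant Gaussian measure with full support has perfectly spanning unimodular eigenvectors; see \cite[Theorem 1.1]{BM} and the discussion following it. Theorem \ref{windows} therefore applies to all such operators, in particular on Hilbert space.
\end{remark}

\section{An ergodic operator which is not $A$-frequently hypercyclic}\label{s4}

Ernst and Mouze \cite{EM1} constructed a frequently hypercyclic weighted shift on $c_0$ which is not $A$-frequently hypercyclic for the weights $e^{k^r}$, $0<r<1$. We build a Hilbert space example which moreover has an ergodic measure with full support. So the word ``Gaussian'' cannot be removed from Remark \ref{gauss}. The operator is a chain of weighted cycles, in the spirit of the operators of C-type \cite{Me,GMM}. Periodic vectors were already used to produce ergodic measures in \cite{GMM}.

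Let $h:\N\to\N$ be non-decreasing, with $h(n)\ge\sqrt n$ and $h(n)=o(n)$. We choose powers of two $P_1<P_2<\cdots$ and set
\[
\delta_j=h(P_j),\qquad\sigma_j=P_1+\dots+P_{j-1},\qquad\Lambda_j=\sigma_j+4\delta_j.
\]
Taking $P_j$ large enough at each step, we may assume that
\begin{equation}\label{param}
\Lambda_j\le2^{-j-1}P_j\qquad\text{and}\qquad(4P_j)^j\le2^{\delta_j/2}.
\end{equation}
Let $B$ be the backward shift on scalar sequences $c=(c(n))_{n\ge0}$, and let $F_j=\prod_{l<j}(I+B^{P_l})$, with $F_1=I$. We use the coordinates
\[
c_{j,k}=(F_jc)(k)\qquad(j\ge1,\ 0\le k<P_j).
\]
The number $c_{j,k}$ equals $c(\sigma_j+k)$ plus a combination of earlier terms of $c$, and $\sigma_j+k$ takes each non-negative integer value exactly once. So these coordinates determine $c$ and can be prescribed freely. Let $X$ be the Hilbert space of sequences $c$ with
\[
\|c\|^2=\sum_{j,k}w_{j,k}^2|c_{j,k}|^2<\infty,\qquad\text{where }w_{j,k}=2^{\max(3\delta_j-k,\,-\delta_j)}.
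\]
We have $(Bc)_{j,k}=c_{j,k+1}$ for $k<P_j-1$, and $(Bc)_{j,P_j-1}=c_{j+1,0}-c_{j,0}$. Since $w_{j,k}\le2w_{j,k+1}$ and $w_{j,P_j-1}\le1\le w_{l,0}$ for all $j,l$, the shift defines a bounded operator $T$ on $X$.

Let $X_j=\{c:c_{l,k}=0\text{ whenever }l>j\}$. This space contains $\ker F_{j+1}$, and both have dimension $\sigma_{j+1}$, so they are equal. As the $P_l$ are distinct powers of two, $\prod_{l\le j}(1+z^{P_l})$ divides $z^{2P_j}-1$. Thus the elements of $X_j$ are $2P_j$-periodic. The union $Z=\bigcup_jX_j$ is dense in $X$.

\begin{lemma}\label{measure}
The operator $T$ admits an ergodic invariant probability measure with full support.
\end{lemma}

\begin{proof}
Suppose that $c\in X_j$ vanishes on $[0,\Lambda_j)$. Its only possibly non-zero coordinates are the $c_{j,k}$ with $k\ge4\delta_j$, and $|c_{j,k}|\le2^{j-1}\|c\|_\infty$. By \eqref{param},
\begin{equation}\label{small}
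\|c\|\le\sqrt{P_j}\,2^{j-1-\delta_j}\|c\|_\infty\le2^{-j}\|c\|_\infty.
\end{equation}
Given $v\in X_j$, define $u$ by $u=v$ on $[0,\Lambda_j)$, $u=0$ on $[\Lambda_j,P_j)$ and $u(n+P_j)=-u(n)$. Then $u\in X_j$. By \eqref{small}, $\|u-v\|\le2^{1-j}\|v\|_\infty$, and $\|T^nu\|\le2^{-j}\|v\|_\infty$ whenever the residue of $n$ modulo $P_j$ lies in $[\Lambda_j,P_j-\Lambda_j]$. The remaining integers $n$ have natural density at most $2^{-j}$. Since $j$ can be taken arbitrarily large, for all $v\in Z$ and $\eps>0$ there is $u\in Z$ such that
\begin{equation}\label{approx}
\|u-v\|\le\eps\qquad\text{and}\qquad\{n:\|T^nu\|>\eps\}\text{ has density at most }\eps.
\end{equation}

Let $(y_p)$ be a dense sequence in $Z$ in which each term occurs infinitely often. Put $\pi_0=1$. Inductively, let $u_q$ be given by \eqref{approx} for $v=y_q-\sum_{p<q}u_p$ and $\eps=\eps_q=2^{-q}/\pi_{q-1}$. Then let $\pi_q\ge\pi_{q-1}$ be a power of two which is a period of $u_q$.

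Let $\Omega$ be the group of $2$-adic integers, with its Haar probability $m$. The map $\omega\mapsto\omega+1$ preserves $m$ and is ergodic. Each map $n\mapsto T^nu_q$ extends to a locally constant map $f_q:\Omega\to X$, and $m(\|f_q\|>\eps_q)\le\eps_q$. By the Borel--Cantelli lemma, $f=\sum_qf_q$ converges almost everywhere. Since $f(\omega+1)=Tf(\omega)$ almost everywhere, the distribution of $f$ is invariant and ergodic for $T$.

On the set $\pi_p\Omega$, of measure $1/\pi_p$, we have $\|f_1+\dots+f_p-y_p\|\le2^{-p}$. Outside a set of measure at most $\sum_{q>p}\eps_q\le2^{-p}/\pi_p$, we have $\sum_{q>p}\|f_q\|\le2^{-p}$. Hence $\|f-y_p\|\le2^{1-p}$ with positive probability, and the distribution of $f$ has full support.
\end{proof}

\begin{lemma}\label{escape}
For each hypercyclic vector $x$ of $T$, there are infinitely many $k$ such that $\|T^nx\|>1$ for all $n\in[k-h(k),k]$.
\end{lemma}

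\begin{proof}
Let $x^{(j)}\in X_j$ have the coordinates $x_{j,k}$ at level $j$ and zero coordinates at all other levels. Put $M_j=\max_k|x_{j,k}|$ and $z_l=F_lx^{(j)}$. All the $z_l$ are $2P_j$-periodic. Since $z_{j+1}=0$, we have $z_j(n+P_j)=-z_j(n)$, so $\|z_j\|_\infty=M_j$. For $l<j$, the sequence $z_l$ vanishes on $[0,P_l)$ and satisfies $z_l(n+P_l)=z_{l+1}(n)-z_l(n)$. Hence $\|z_l\|_\infty\le2P_j\|z_{l+1}\|_\infty$. By \eqref{param},
\[
\|x^{(j)}\|_\infty\le(2P_j)^jM_j\le2^{-j}2^{\delta_j/2}M_j.
\]
If $M_j\le2^{-\delta_j/2}$ for all large $j$, then $x=\sum_jx^{(j)}$ is a bounded sequence. This is impossible, because $x(n)=(T^nx)(0)$ and $c\mapsto c(0)$ is a non-zero continuous functional on $X$.

So, for infinitely many $j$, there is $k<P_j$ with $|x_{j,k}|>2^{-\delta_j/2}$. Recall that $w_{j,i}\ge2^{\delta_j}$ for $i\le2\delta_j$. Since $w_{j,k}|x_{j,k}|\le\|x\|$, we have $k>2\delta_j$ when $j$ is large; in particular these $k$ tend to infinity. For $0\le i\le2\delta_j$ we have $(T^{k-i}x)_{j,i}=x_{j,k}$, and therefore $\|T^{k-i}x\|>2^{\delta_j/2}>1$. It remains to note that $h(k)\le\delta_j$.
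\end{proof}

\begin{theorem}\label{ergodic}
Let $A$ be an admissible matrix with $n\beta_n\to\infty$. There is a chaotic and frequently hypercyclic operator on a Hilbert space which admits an ergodic invariant probability measure with full support and is not $A$-frequently hypercyclic.
\end{theorem}

\begin{proof}
Let $\gamma_n=\inf_{k\ge n/2}k\beta_k$, so that $\gamma_n\to\infty$. Every sequence which is $o(n)$ has a non-decreasing majorant which is $o(n)$. We can therefore carry out the construction with a function $h$ such that $h(n)\ge n/\sqrt{\gamma_n}$ for large $n$. For large $n$ we then have
\[
\frac{\varphi(n-h(n))}{\varphi(n)}=\prod_{n-h(n)<k\le n}(1-\beta_k)\le e^{-h(n)\gamma_n/n}\le e^{-\sqrt{\gamma_n}}\longrightarrow0.
\]
By Lemma \ref{escape}, the return set of any hypercyclic vector to the open unit ball has lower $A$-density $0$. On the other hand, $T$ is frequently hypercyclic by Lemma \ref{measure} and Birkhoff's ergodic theorem. It is chaotic because its periodic vectors are dense.
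\end{proof}

\begin{remark}
The rate in Theorem \ref{ergodic} is sharp. Let the weight be non-decreasing with $n\beta_n$ bounded, and let $E$ have natural density $d$. Summation by parts gives $\alpha(E\cap[1,n])=d\varphi(n)+o(n\alpha_n)$, so $\dA(E)=d$. By Birkhoff's theorem, every operator on a separable Fr\'echet space with an ergodic measure of full support is then $A$-frequently hypercyclic. We do not treat the weights for which $n\beta_n$ is unbounded without tending to infinity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} F. Bayart, S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{BM} F. Bayart, \'E. Matheron, \emph{Mixing operators and small subsets of the circle}, J. Reine Angew. Math. 715 (2016); arXiv:1112.1289.

\bibitem{BMPP} J. B\`es, Q. Menet, A. Peris, Y. Puig, \emph{Recurrence properties of hypercyclic operators}, Math. Ann. 366 (2016); arXiv:1410.1349.

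\bibitem{BGE} A. Bonilla, K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and vectors}, Ergodic Theory Dynam. Systems 27 (2007); erratum, ibid. 29 (2009).

\bibitem{CEMM} S. Charpentier, R. Ernst, M. Mestiri, A. Mouze, \emph{Common frequent hypercyclicity}, J. Funct. Anal. 283 (2022); arXiv:2008.13393.

\bibitem{EG} T. Eisner, S. Grivaux, \emph{Hilbertian Jamison sequences and rigid dynamical systems}, J. Funct. Anal. 261 (2011).

\bibitem{ECMM} R. Ernst, F. Vieira Costa Junior, M. Mestiri, A. Mouze, \emph{Existence and non-existence in common hypercyclicity and its frequent variants}, arXiv:2609.19219.

\bibitem{EM1} R. Ernst, A. Mouze, \emph{A quantitative interpretation of the frequent hypercyclicity criterion}, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1611.04368.

\bibitem{EM2} R. Ernst, A. Mouze, \emph{Frequent universality criterion and densities}, Ergodic Theory Dynam. Systems 41 (2021).

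\bibitem{Gr} S. Grivaux, \emph{A new class of frequently hypercyclic operators}, Indiana Univ. Math. J. 60 (2011); arXiv:1001.2026.

\bibitem{GMM} S. Grivaux, \'E. Matheron, Q. Menet, \emph{Linear dynamical systems on Hilbert spaces: typical properties and explicit examples}, Mem. Amer. Math. Soc. 269 (2021); arXiv:1703.01854.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Lo} G. G. Lorentz, \emph{A contribution to the theory of divergent sequences}, Acta Math. 80 (1948).

\bibitem{Me} Q. Menet, \emph{Linear chaos and frequent hypercyclicity}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1410.7173.

\end{thebibliography}

\end{document}
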